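\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\ev}{ev}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{The lattice of Specht ideals for $G(r,1,n)$ and radicality in types $B$ and $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Debus, Moustrou, Riener and Verdure described the inclusions between Specht ideals of the hyperoctahedral group in characteristic $0$. We extend this description to all groups $G(r,1,n)$ over any field, characterize the Specht ideals by vanishing conditions, and show that they generate a distributive lattice. This decides both parts of their conjecture: the $B_n$-Specht ideals are radical, but for $n\ge4$ the Specht polynomials need not form a Gr\"obner basis. We also prove radicality in type $D$ and classify the Cohen--Macaulay Specht ideals of $G(r,1,n)$ in characteristic $0$.
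\end{abstract}
\maketitle

\section{Introduction}

When a finite group acts on a polynomial ring, its irreducible representations give rise to distinguished invariant ideals. For the symmetric group $\mathcal S_n$ these are the Specht ideals, and partitions govern their algebra. They are ordered by dominance \cite{Wo,MRV}, they are radical and have universal Gr\"obner bases of Specht polynomials \cite{Wo,MOY}, and the Cohen--Macaulay ones are known \cite{Ya}.

\medskip

For the hyperoctahedral group $B_n=G(2,1,n)$ in characteristic $0$, Debus, Moustrou, Riener and Verdure \cite[Theorem 5.1]{DMRV} proved that the inclusions of Specht ideals, and of their varieties, are given by the bidominance order. They conjectured that these ideals are radical and that the Specht polynomials they contain form universal Gr\"obner bases. They also asked for an extension to $G(r,1,n)$ and for the Cohen--Macaulay cases. Radicality follows from Griffeth \cite[Theorem 1.1]{Gr} for the bipartitions obtained by cutting a partition $(k,\dots,k,k')$ between two columns. Debus and Gottwald \cite{DG} determined the posets for type $D$ and for dihedral groups. Nonkan\'e and Tossa \cite{NT} study a different family of $G(r,1,n)$-invariant ideals, indexed by orbit types instead of representations.

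\medskip

In this article we settle these questions. Our main result, Theorem~\ref{main}, holds for every $r$ and every field. It determines the inclusions between Specht ideals and gives a geometric membership criterion. It also decomposes the polynomial ring into subspaces in such a way that every Specht ideal is a sum of some of them. We deduce that all Specht ideals of types $B$ and $D$ are radical in characteristic different from $2$, and we list the Cohen--Macaulay Specht ideals of $G(r,1,n)$ in characteristic $0$. The Gr\"obner basis part of the conjecture is false for every $n\ge4$ and every monomial order.

Filtering by orbit types goes back to Haiman and Woo (see \cite{MOY}). Kato's work on Green polynomials \cite{Ka} and the freeness of generalized global Weyl modules \cite{FMO} suggested the shape of Theorem~\ref{main}(3) and Proposition~\ref{key}, although we use neither.

\medskip

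Section~\ref{sA} recalls two results on $\mathcal S_n$. Section~\ref{sdef} contains the definitions and the main theorem. We treat inclusions in Section~\ref{sposet}, study one orbit type at a time in Section~\ref{slayer}, and complete the proof in Section~\ref{sproof}. Applications follow in Section~\ref{sapp} and open questions in Section~\ref{send}.

\section{$\mathcal S_n$-Specht ideals}\label{sA}

Let $\K$ be a field and $S=\K[y_1,\dots,y_n]$. For $C\subset[n]$ put $y_C=\prod_{i\in C}y_i$ and $\Delta_C=\prod_{i<j\in C}(y_j-y_i)$. A \emph{tableau} $T$ of shape $\Lambda\vdash n$ is a bijective filling of the diagram of $\Lambda$ by $[n]$. Let $f_T=\prod_C\Delta_C$, where $C$ runs over the columns of $T$, and let $J_\Lambda\subset S$ be the ideal generated by all these $f_T$. The \emph{orbit type} of a point is the partition formed by the multiplicities of its coordinates. Dominance is written $\unlhd$.

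\begin{theorem}[Haiman--Woo, see {\cite[Theorem 1.1]{MOY}}]\label{HW}
Let $\K$ be infinite and let $\mathcal F$ be a set of partitions of $n$ that is closed downwards under dominance. Then $\sum_{\Lambda\in\mathcal F}J_\Lambda$ is the vanishing ideal of the points whose orbit type is not in $\mathcal F$.
\end{theorem}

\begin{theorem}[{\cite[Corollary 4.4]{Ya}}]\label{Yan}
In characteristic $0$, the ring $S/J_\Lambda$ is Cohen--Macaulay if and only if $\Lambda$ has the form $(a,1^b)$, $(a,b)$ or $(a,a,1)$.
\end{theorem}

\section{Definition of $G(r,1,n)$-Specht ideals and the main theorem}\label{sdef}

\subsection{Definitions}
Fix $r\ge1$. We view $S$ as a subring of $R=\K[x_1,\dots,x_n]$ via $y_i=x_i^r$. An \emph{$r$-partition} $\bl=(\lambda^0,\dots,\lambda^{r-1})$ is a tuple of partitions of total size $n$. The columns of $\lambda^j$ have \emph{colour} $j$. The \emph{glueing} $\gl\bl\vdash n$ is the row-wise sum of the $\lambda^j$.

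\begin{definition}
For a bijective filling $T$ of $\bl$ by $[n]$, the \emph{Specht polynomial} is
\[\spe_T=\prod_C x_C^{\gamma(C)}\Delta_C,\]
where $C$ runs over the columns and $\gamma(C)$ is the colour of $C$. These polynomials generate the \emph{Specht ideal} $I_\bl\subset R$.
\end{definition}

Over $\mathbb C$ they span the irreducible representation of $G(r,1,n)$ indexed by $\bl$, see \cite{ATY}. For $r=2$ we obtain the ideals of \cite{DMRV}.

\begin{definition}
Put $c_{rk+j}(\bl)=\lambda^j_{k+1}$ for $k\ge0$ and $0\le j<r$, and let $s_e(\bl)=\sum_{0\le i<e}c_i(\bl)$. We write $\bmu\unlhd\bl$ if $s_e(\bmu)\le s_e(\bl)$ for all $e$.
\end{definition}

For $r=2$ this is bidominance. The order occurs in Shoji's work on Green functions \cite{Sh}, and for $r=2$ it is the closure order of the enhanced nilpotent cone \cite{AH}.

\subsection{The main theorem}
The decomposition $R=\bigoplus_\kappa x^\kappa S$, with $\kappa\in\{0,\dots,r-1\}^n$, is a $(\mathbb Z/r)^n$-grading for which Specht polynomials are homogeneous. Hence $I_\bl=\bigoplus_\kappa x^\kappa I^\kappa_\bl$, where $I_\bl^\kappa\subset S$ is generated by the polynomials
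\[f_T^\kappa=\prod_C\Big(\Delta_C\prod_{i\in C,\ \kappa_i<\gamma(C)}y_i\Big).\]
Let $Z^\kappa_\bl$ be the set of $z\in\overline\K^n$ such that
\begin{equation}\label{Z}
\#\{i:\ z_i\in X,\ \text{or } z_i=0\text{ and }\kappa_i<j\}>s_{rk+j}(\bl)
\end{equation}
for some $k\ge0$, $0\le j<r$ and $X\subset\overline\K$ with $|X|\le k$. It is a finite union of linear subspaces. Each of them is obtained by splitting $s_{rk+j}(\bl)+1$ indices into at most $k$ groups of equal coordinates and one possibly empty group of zero coordinates with $\kappa_i<j$.

\begin{theorem}\label{main}
Let $\K$ be any field and $r,n\ge1$.
\begin{enumerate}
\item $I_\bmu\subset I_\bl$ if and only if $\bmu\unlhd\bl$.
\item $I^\kappa_\bl$ is the ideal of all polynomials in $S$ that vanish on $Z_\bl^\kappa$.
\item There are graded subspaces $W_\bmu$ such that $R=\bigoplus_\bmu W_\bmu$ and $I_\bl=\bigoplus_{\bmu\unlhd\bl}W_\bmu$ for all $\bl$. In particular, the Specht ideals generate a distributive lattice, and $I_\bl\cap I_\bmu=\sum_{\bnu\unlhd\bl,\ \bnu\unlhd\bmu}I_\bnu$.
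\end{enumerate}
\end{theorem}

All three statements descend from $\overline\K$ to $\K$. For (3), take for $W_\bl$ a graded complement of $\sum_{\bmu\lhd\bl}I_\bmu$ in $I_\bl$; directness is then an identity of Hilbert series. Radicality descends as well, and the Cohen--Macaulay property is invariant under field extension. \emph{In all proofs we therefore assume that $\K$ is algebraically closed.}

\section{The poset of Specht ideals}\label{sposet}

The \emph{end} of a column of colour $j$ and height $h$ is the integer $j+rh$. We allow empty columns of every colour.

\begin{lemma}\label{move}
Suppose that $\bmu$ has columns with ends $\alpha$ and $\beta+tr$, where $\beta>\alpha$ and $t\ge1$. Let $\bnu$ be obtained by moving $t$ boxes from the second column to the first. Then $I_\bmu\subset I_\bnu$.
\end{lemma}

\begin{proof}
Write $\alpha=j+rb$ and $\beta=j'+rh$, where $j,j'$ are the colours. Then $h\ge b$. Let $Y$ and $X$ be the entries of the two columns, so $|Y|=b$ and $|X|=h+t$. Put $P(y)=\prod_{i\in Y}(y-y_i)$. Then $\Delta_X$ is the determinant of the monic polynomials
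\[1,\ y,\ \dots,\ y^{h-1},\ y^{h-b}P,\ \dots,\ y^{h-b+t-1}P\]
evaluated at the $y_i$, $i\in X$. Laplace expansion along the last $t$ rows gives
\begin{equation}\label{laplace}
x_X^{j'}\Delta_X\cdot x_Y^j\Delta_Y=\sum_{U\subset X,\ |U|=t}\pm\, x_U^{\beta-\alpha}\cdot x_{X\setminus U}^{j'}\Delta_{X\setminus U}\cdot x_{Y\cup U}^j\Delta_{Y\cup U}.
\end{equation}
It remains to multiply by the factors of the other columns.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Each monomial of a Specht polynomial of shape $\bl$ has exactly $s_e(\bl)$ exponents smaller than $e$. Each monomial of an element of $I_\bl$ therefore has at most that many. So $I_\bmu\subset I_\bl$ implies $\bmu\unlhd\bl$.

Conversely, let $\bmu\lhd\bl$. By induction it suffices to find a move as in Lemma~\ref{move} with $\bmu\lhd\bnu\unlhd\bl$. Put $\delta_e=s_e(\bl)-s_e(\bmu)\ge0$. For $\varepsilon\ge r$ the number of columns with end $\varepsilon$ is $c_{\varepsilon-r}-c_\varepsilon$. This is nonnegative for $\bl$, so for $\bmu$ it is at least
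\begin{equation}\label{ends}
\delta_{\varepsilon-r}-\delta_{\varepsilon-r+1}-\delta_\varepsilon+\delta_{\varepsilon+1}.
\end{equation}
Let $L=[\alpha+1,\alpha+w]$ be the first maximal interval on which $\delta$ is positive. Then $\bmu$ has a column with end $\alpha$. This follows from \eqref{ends} if $\alpha\ge r$, and otherwise we take an empty column.

Let $m\ge1$ be minimal such that $\delta_{e+mr}=0$ for some $e\in L$, and fix such an $e$. The sum of \eqref{ends} over $\varepsilon=\beta+tr$, with $e\le\beta\le\alpha+w$ and $1\le t\le m$, telescopes to $\delta_e+\delta_{\alpha+w+1+mr}>0$. Hence $\bmu$ has a column with end $\beta+tr$ for some $\beta\in L$ and $1\le t\le m$.

The corresponding move adds to the sequence $s(\bmu)$ the indicator functions of the intervals $[\alpha+1,\beta]+ir$ for $0\le i<t$. By the choice of $m$, $\delta$ is positive on these intervals. They are disjoint, because $w\ge r$ forces $m=1$. Thus $\bmu\lhd\bnu\unlhd\bl$.
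\end{proof}

\section{Restriction to an orbit type}\label{slayer}

In this section and the next we fix $\kappa$. By symmetry we may assume $\kappa_1\le\dots\le\kappa_n$. Here we also fix $\Lambda\vdash n$, with $\ell$ nonzero parts.

\subsection{Definitions}
Let $\Omega$ be the set of ordered set partitions $B=(B_1,\dots,B_\ell)$ of $[n]$ with $|B_k|=\Lambda_k$. Put $A=\K[a_1,\dots,a_\ell]$. For $f\in S$, let $f(B)\in A$ be obtained by substituting $a_k$ for $y_i$ whenever $i\in B_k$. The free module $A^\Omega$ has a basis $([B])_{B\in\Omega}$ in degree $0$, and $m(B)$ denotes the coefficient of $[B]$ in $m$. We let $S$ act by $f[B]=f(B)[B]$.

Order the partitions of $n$ lexicographically, which refines dominance. Put $S_{\le\Lambda}=\sum_{\Lambda'\le\Lambda}J_{\Lambda'}$, and define $S_{<\Lambda}$ likewise. Let $T$ be a tableau of shape $\Lambda$. Then $f_T(B)\neq0$ exactly when each $B_k$ meets each of the first $\Lambda_k$ columns once, and in that case $f_T(B)=\pm D$, where $D=\prod_{i<k}(a_k-a_i)^{\Lambda_k}$. By Theorem~\ref{HW},
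\[\ev:S_{\le\Lambda}\to A^\Omega,\qquad f\mapsto D^{-1}\sum_Bf(B)[B]\]
is a well-defined $S$-linear map with kernel $S_{<\Lambda}$. Its image $M$ is generated over $S$ by the elements
\[e_T=\ev(f_T)=\pm\sum_\sigma\operatorname{sgn}(\sigma)[\text{rows of }\sigma T],\]
where $\sigma$ runs over the column group of $T$.

A \emph{colouring} $\gamma\in\{0,\dots,r-1\}^{\Lambda_1}$ of the columns of $\Lambda$ defines an $r$-partition $\Lambda^\gamma$, and every $r$-partition with glueing $\Lambda$ arises in this way. For $v\le\Lambda_1$ and $Y\subset[n]$ with $|Y|\le\Lambda_1$, put
\[\rho_j(v)=\#\{u\le v:\gamma_u<j\},\qquad o_\gamma(Y)=\max_{0\le j<r}\big(\#\{i\in Y:\kappa_i<j\}-\rho_j(|Y|)\big)\ge0.\]
Writing $AL$ for the $A$-span of $L$, we will compare
\[M_\gamma=\ev(I^\kappa_{\Lambda^\gamma})\quad\text{and}\quad N_\gamma=\{m\in AM:\ a_k^{o_\gamma(B_k)}\text{ divides }m(B)\text{ for all }B,k\}.\]
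We have $M_\gamma\subset N_\gamma$. Indeed, if $f_T^\kappa(B)\ne0$, at most $\rho_j(\Lambda_k)$ elements of $B_k$ lie in columns of colour less than $j$. Every other $i\in B_k$ with $\kappa_i<j$ contributes a factor $a_k$.

\begin{lemma}\label{descent}
Let $G\subset\mathcal S_\ell$ be the stabilizer of $\Lambda$, and let $\omega_1=1,\omega_2,\dots,\omega_{|G|}$ be a homogeneous basis of $A$ over $A^G$. Then $AM=\bigoplus_i\omega_iM$ and $AM_\gamma=\bigoplus_i\omega_iM_\gamma$. In particular $AM_\gamma\cap M=M_\gamma$.
\end{lemma}

\begin{proof}
A symmetric polynomial in the variables of a column of height $h$ acts on $e_T$ as the same polynomial in $a_1,\dots,a_h$. These polynomials generate $A^G$, as one sees by dividing the monic polynomials $\prod_{k\le h}(t-a_k)$ for consecutive column heights $h$. Hence $M$ and $M_\gamma$ are $A^G$-modules, and only directness remains.

The group $G$ acts on $A^\Omega$ by permuting the $a_k$ and the blocks simultaneously, and it fixes $DM$ pointwise. So a relation $\sum\omega_im_i=0$ with $m_i\in M$ gives $\sum g(\omega_i)m_i=0$ for all $g\in G$. The matrix $(g(\omega_i))$ is nonsingular by Galois theory, so all $m_i$ vanish.
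\end{proof}

\subsection{Bracket matching}
For multisets $P,C$ of positive integers put
\[H(P,C)=\max_{0\le t\le n}\big(\#\{c\in C:c\le t\}-\#\{p\in P:p\le t\}\big).\]
Let $P,C\subset[n]$ be disjoint sets with $|C|\le|P|$, and arrange $[n]$ on a circle. Repeatedly delete a pair $p\in P$, $c\in C$ such that $c$ directly follows $p$ among the remaining elements of $P\cup C$, until $C$ is exhausted. Let $\pi(P,C)$ be the set of deleted elements of $P$. These are the energy function and the combinatorial $R$-matrix of \cite{NY}. We prove the properties we need.

\begin{lemma}\label{bracket}
The set $\pi=\pi(P,C)$ does not depend on the choices made. Moreover:
\begin{enumerate}
\item[(a)] $C'\subset C$ implies $\pi(P,C')\subset\pi(P,C)$;
\item[(b)] for fixed $|P|$ and $|C|$, the map $(P,C)\mapsto(\pi,(P\cup C)\setminus\pi)$ is injective;
\item[(c)] $H(\pi,C)\le H(P,C)$.
\end{enumerate}
\end{lemma}

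\begin{proof}
Let $U=P\setminus\pi$, and read the deleted pairs as matching brackets. They do not cross, and no pair encloses an element of $U$. Thus $p\in P$ lies in $U$ if and only if every cyclic interval starting at $p$ contains more elements of $P$ than of $C$. This gives the independence and (a). Similarly, $q\in C\cup U$ lies in $U$ if and only if every cyclic interval ending at $q$ contains more elements of $C\cup U$ than of $\pi$. This gives (b).

For (c) we may assume $U\ne\emptyset$. Let $u=\min U$. Every interval $[u,t]$ contains at least as many elements of $\pi$ as of $C$. So the maximum defining $H(\pi,C)$ is attained at some $t<u$, and $\pi$ agrees with $P$ below $u$.
\end{proof}

For $B\in\Omega$ and $k\le\ell$, set $C_k=B_k$ and $C_i=\pi(B_i,C_{i+1})$ for $i=k-1,\dots,1$. Define
\[Y_k(B)=C_1,\qquad E_k(B)=\sum_{i<k}H(B_i,C_{i+1}),\qquad d^\gamma_k(B)=E_k(B)+o_\gamma(Y_k(B)).\]
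Then $|Y_k(B)|=\Lambda_k$, and $Y_1(B)\supset Y_2(B)\supset\cdots$ by (a).

By (b), replacing the adjacent blocks $(B_i,C_{i+1})$ by $(C_i,(B_i\cup C_{i+1})\setminus C_i)$ is a bijection between two sets of ordered set partitions with prescribed block sizes. So if $B$ is uniformly distributed on $\Omega$, then $(B_1,\dots,B_i,C_{i+1})$ has the same distribution as $(B_1,\dots,B_i,B_k)$ for $0\le i<k$. It follows that
\begin{equation}\label{average}
\sum_Bd_k^\gamma(B)=\sum_Bo_\gamma(B_k)+\sum_{i<k}\sum_BH(B_i,B_k).
\end{equation}

\subsection{A basis}
Give the term $a^p[B]$, where $p\in\mathbb Z_{\ge0}^\ell$, the weight $(np_k+\sum_{i\in B_k}i)_{k\le\ell}$. Order the terms lexicographically by weight, breaking ties by a fixed order on $\Omega$. This order is compatible with multiplication by monomials of $A$. The \emph{initial term} of a nonzero element of $A^\Omega$ is its smallest term.

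\begin{lemma}\label{vectors}
For every $B\in\Omega$ there is a homogeneous $m_B\in AM_\gamma$ with initial term $a^{d^\gamma(B)}[B]$.
\end{lemma}

\begin{proof}
We use the queueing rule of Ferrari and Martin \cite{FM}. Residues modulo $n$ are taken in $[n]$. Put $p_u^0=1+\#\{i:\kappa_i<\gamma_u\}$. For $t\in[n]$ we then have
\begin{equation}\label{start}
p_u^0\le t\iff\gamma_u\le\kappa_t.
\end{equation}
For $k=1,\dots,\ell$ and $u=1,\dots,\Lambda_k$ in turn, let $p_u^k$ be the least integer $\ge p_u^{k-1}$ whose residue lies in $B_k$ and differs from those of $p_1^k,\dots,p^k_{u-1}$. Write $p_u^k=T(k,u)+n\,e(k,u)$ with $T(k,u)\in[n]$. Then $T$ is a tableau with rows $B$. By \eqref{start}, $e(k,u)\ge1$ whenever $\kappa_{T(k,u)}<\gamma_u$. Therefore
\[m=\prod_{k,u}y_{T(k,u)}^{e(k,u)}\cdot e_T\in M_\gamma.\]
The weights of the terms of $m$ are the vectors of row sums of the arrays obtained from $(p_u^k)_{k\ge1}$ by permuting within columns. The columns of this array increase strictly. So the initial term of $m$ is $\prod_ka_k^{e_k}[B]$, where $e_k=\sum_ue(k,u)$. It suffices to show $e_k\le d_k^\gamma(B)$, since we can then multiply $m$ by a monomial of $A$.

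For a finite multiset $X$ of integers, define $h_X:\mathbb Z\to\mathbb Z$ by $h_X(t)=\sum_{p\in X}\lceil(p-t)/n\rceil$. Then $h_X(t-1)-h_X(t)$ counts the elements of $X$ congruent to $t$. If $|X|=|Y|$, then $h_X-h_Y$ has period $n$. If moreover $X$ and $Y$ lie in $[n+1]$, evaluation on $[n]$ gives
\begin{equation}\label{hH}
h_X\le h_Y+H(X,Y).
\end{equation}
Fix $k$, let $C_1,\dots,C_k$ be as above, and put $X_i=\{p_u^i:u\le\Lambda_k\}$ for $0\le i\le k$. We claim that, for $g=h_{C_i}+c$ with $c\in\mathbb Z$,
\begin{equation}\label{least}
h_{X_{i-1}}\le g\ \Longrightarrow\ h_{X_i}\le g.
\end{equation}
Pass from $X_{i-1}$ to $X_i$ by moving the points in the order $u=1,2,\dots$, one unit at a time. Let $h\le g$ be the current function. A point moves from $p$ to $p+1$ only if the residue of $p$ lies outside $B_i$ or is already taken. Since $C_i\subset B_i$, in both cases $h(p-1)-h(p)>g(p-1)-g(p)$, and hence $h(p)<g(p)$. The step raises $h$ by one on the residue class of $p$ and nowhere else. So $h\le g$ is preserved, which proves \eqref{least}.

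Taking $j=\kappa_t+1$ and using \eqref{start}, we see that $H(X_0,C_1)\le o_\gamma(C_1)$. Also $H(C_i,C_{i+1})\le H(B_i,C_{i+1})$ by Lemma~\ref{bracket}(c). Applying \eqref{hH} and \eqref{least} alternately gives $h_{X_k}\le h_{B_k}+d_k^\gamma(B)$. At $t=n$ this reads $e_k\le d_k^\gamma(B)$.
\end{proof}

\begin{lemma}\label{det}
For $i<k$, the determinant of any $|\Omega|$ elements of $AM$ is divisible by $(a_k-a_i)^{\sum_BH(B_i,B_k)}$.
\end{lemma}

\begin{proof}
Put $\delta=a_k-a_i$, $v=\Lambda_k$ and $N=\Lambda_i+\Lambda_k\ge2v$. Split $\Omega$ into classes by fixing all blocks except $B_i$ and $B_k$. A class is identified with the set of $v$-subsets $C=B_k$ of an $N$-set $W$. For $w\in W$ let $\xi_w(C)$ be $1$ if $w\in C$ and $0$ otherwise. Let $F_t(N,v)$ be the space of $\K$-valued functions on the class given by polynomials of degree at most $t$ in the $\xi_w$.

We have $\dim F_t(N,v)\ge\binom Nt$ whenever $t\le\min(v,N-v)$, compare \cite{Wi}. This is clear for $t=0$, and for $t=\min(v,N-v)$, when all functions occur. Otherwise, restriction to the sets avoiding $w$ maps $F_t(N,v)$ onto $F_t(N-1,v)$. Its kernel contains the copy $\xi_wF_{t-1}(N,v)$ of $F_{t-1}(N-1,v-1)$, and we conclude by induction.

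On the class, $e_T$ is either zero or supported on the transversals of $v$ disjoint pairs, changing sign when the choice in one pair is switched. A monomial of degree less than $v$ in the $\xi_w$ misses one of the pairs. So $\sum_Cq(C)e_T(C)=0$ for $q\in F_{v-1}(N,v)$. On the class, $y_w$ acts as $a_i+\delta\xi_w$ for $w\in W$, and the other variables act as elements of $A$. It follows that
\[\delta^{v-t}\ \text{ divides }\ \sum_Cq(C)m(C)\qquad\text{for }m\in AM,\ q\in F_t(N,v).\]
Perform row operations over $\K$ according to a basis adapted to the flag $F_0\subset\dots\subset F_v$. From the rows of each class we can then extract $\delta$ at least $\sum_{t<v}\dim F_t\ge\sum_{t<v}\binom Nt$ times. Finally, by the reflection principle, exactly $\binom N{v-h}$ sets $C$ satisfy $H(W\setminus C,C)\ge h$, for $1\le h\le v$. Hence $\sum_{t<v}\binom Nt=\sum_CH(W\setminus C,C)$.
\end{proof}

We now compare degrees, in the manner of Saito's freeness criterion.

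\begin{proposition}\label{key}
The elements $m_B$ form an $A$-basis of $N_\gamma$. Consequently $N_\gamma=AM_\gamma$ and $N_\gamma\cap M=M_\gamma$. The initial terms of the elements of $AM_\gamma$ are the $a^p[B]$ with $p_k\ge d_k^\gamma(B)$ for all $k$.
\end{proposition}

\begin{proof}
By Lemma~\ref{det} and the definition of $N_\gamma$, the determinant of any $|\Omega|$ elements of $N_\gamma$ is divisible by
\[\Pi=\prod_ka_k^{\sum_Bo_\gamma(B_k)}\prod_{i<k}(a_k-a_i)^{\sum_BH(B_i,B_k)}.\]
The initial terms of the $m_B$ involve distinct basis vectors, so the $m_B$ are linearly independent over $A$. By \eqref{average} their determinant has the same degree as $\Pi$, so it is a nonzero scalar multiple of $\Pi$. By Cramer's rule they generate $N_\gamma$. The other statements follow from this and Lemma~\ref{descent}.
\end{proof}

\section{Vanishing conditions and the lattice of Specht ideals}\label{sproof}

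For $k\le\ell$ and $0\le j<r$ we have
\begin{equation}\label{srho}
s_{r(k-1)+j}(\Lambda^\gamma)=\Lambda_1+\dots+\Lambda_{k-1}+\rho_j(\Lambda_k).
\end{equation}
We write $t_+=\max(t,0)$.

\begin{lemma}\label{monge}
Let $b_j(k)$, for $1\le j<r$ and $1\le k\le\ell$, be nonnegative integers such that each $b_{j+1}-b_j$ is a nonnegative, non-increasing function of $k$. Put $b_j(\ell+1)=\Lambda_{\ell+1}=0$. Among the colourings with $\rho_j(\Lambda_k)\le b_j(k)$ for all $j,k$, there is one that maximizes all $\rho_j(v)$ simultaneously. It satisfies
\begin{equation}\label{rhostar}
\rho_j(v)=\min_{1\le k\le\ell+1}\big(b_j(k)+(v-\Lambda_k)_+\big).
\end{equation}
\end{lemma}

\begin{proof}
Call the right side $\rho_j^*(v)$. It bounds $\rho_j(v)$ for every admissible colouring, and $\rho^*_j(\Lambda_k)\le b_j(k)$. It vanishes at $0$ and has increments in $\{0,1\}$. To obtain a colouring, we must show that if $\rho^*_{j+1}$ has increment $0$ from $v-1$ to $v$, then so does $\rho_j^*$. The increment is $0$ exactly when the smallest $k$ attaining the minimum at $v-1$ satisfies $\Lambda_k\ge v$. Passing from $j+1$ to $j$ subtracts a non-increasing function of $k$, so this smallest $k$ cannot increase.
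\end{proof}

Suppose $\Lambda\unlhd\gl\bl$, and put $b_j(k)=s_{r(k-1)+j}(\bl)-(\Lambda_1+\dots+\Lambda_{k-1})\ge0$. Then $b_{j+1}(k)-b_j(k)=\lambda^j_k$, so Lemma~\ref{monge} yields a colouring $\gamma=\gamma(\bl,\Lambda)$. By \eqref{srho}, $\Lambda^\gamma$ is the largest $r$-partition below $\bl$ with glueing $\Lambda$.

\begin{proposition}\label{layer}
Let $f\in S_{\le\Lambda}$ vanish on $Z_\bl^\kappa$. If $\Lambda\unlhd\gl\bl$, then $\ev(f)\in M_{\gamma(\bl,\Lambda)}$. Otherwise $\ev(f)=0$.
\end{proposition}

\begin{proof}
In the second case, the points of type $\Lambda$ satisfy \eqref{Z} with $j=0$. In the first case, by Proposition~\ref{key} and because $D$ is coprime to $a_k$, it suffices to show that $a_k^{o_\gamma(B_k)}$ divides $f(B)$.

Fix $B$, $k$ and $j\ge1$, and let $Y=\{i\in B_k:\kappa_i<j\}$. By \eqref{rhostar}, we must show that $f(B)$ has order at least $|Y|-b$ in $a_k$ for each of the numbers $b=b_j(k')+(\Lambda_k-\Lambda_{k'})_+$. This is trivial for $k'=\ell+1$. For $k'\le\ell$, let $Q$ consist of the $k'-1$ smallest elements of $[\ell]\setminus\{k\}$. Then
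\[\sum_{q\in Q}\Lambda_q=\Lambda_1+\dots+\Lambda_{k'-1}-(\Lambda_k-\Lambda_{k'})_+=s_{r(k'-1)+j}(\bl)-b.\]
In $f$, substitute $a_q$ for the variables of $B_q$ for all $q\ne k$. By \eqref{Z} with $X=\{a_q:q\in Q\}$, the result vanishes when any $b+1$ of the variables indexed by $Y$ are set to zero. So each of its monomials involves at least $|Y|-b$ of these variables, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Suppose $f_T^\kappa(z)\ne0$ for some $T$ of shape $\bl$. A column $C$ of colour less than $j$ contains at most $\min(|C|,k+1)$ of the indices counted in \eqref{Z}. Any other column contains at most $\min(|C|,k)$ of them. These bounds add up to $s_{rk+j}(\bl)$, so $z\notin Z^\kappa_\bl$. Hence $I^\kappa_\bl$ vanishes on $Z^\kappa_\bl$.

Conversely, let $f\in S_{\le\Lambda}$ vanish on $Z_\bl^\kappa$. By Proposition~\ref{layer}, modulo $S_{<\Lambda}$ it is either zero or congruent to an element of some $I^\kappa_\bmu$ with $\bmu\unlhd\bl$ and $\gl\bmu=\Lambda$. By part (1), this element lies in $I_\bl^\kappa$, so the difference again vanishes on $Z_\bl^\kappa$. Induction on $\Lambda$ gives
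\begin{equation}\label{lower}
f\in\sum_{\bmu\unlhd\bl,\ \gl\bmu\le\Lambda}I_\bmu^\kappa\subset I_\bl^\kappa.
\end{equation}
Since $S_{\le(n)}=S$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
Fix $\Lambda$, and write $M_\bmu=M_\gamma$ when $\bmu=\Lambda^\gamma$. Let $\tau=a^p[B]$ be an initial term of $AM$. Proposition~\ref{key} for the zero colouring gives $p_k\ge E_k(B)$. By the same proposition, $\tau$ is an initial term of $AM_\gamma$ if and only if, for all $k$ and $1\le j<r$,
\[\#\{u\le\Lambda_k:\gamma_u\ge j\}\le p_k-E_k(B)+\#\{i\in Y_k(B):\kappa_i\ge j\}.\]
The sets $Y_k(B)$ decrease with $k$, so Lemma~\ref{monge} applies after reversing the order of the colours. By \eqref{srho}, there is thus a least $\bmu=\bmu(\tau)$ with glueing $\Lambda$ such that $\tau$ is an initial term of $AM_\bmu$. Choose a homogeneous $m_\tau\in AM_{\bmu(\tau)}$ with initial term $\tau$. By part (1), the $m_\tau$ with $\bmu(\tau)\unlhd\bmu$ lie in $AM_\bmu$. They realize each of its initial terms once, so they form a $\K$-basis of it.

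Let $\overline W_\bmu$ be a graded complement in $M_\bmu$ of $\sum M_\bnu$, where $\bnu\lhd\bmu$ and $\gl\bnu=\Lambda$. Then $M_\bmu=\sum_{\bnu\unlhd\bmu}\overline W_\bnu$. By Lemma~\ref{descent}, $\bigoplus_i\omega_i\overline W_\bmu$ has the same Hilbert series as the span of the $m_\tau$ with $\bmu(\tau)=\bmu$. These series add up to that of $AM$. Hence $M=\bigoplus_\bmu\overline W_\bmu$.

For every $\Lambda$, lift each $\overline W_\bmu$ isomorphically to a graded subspace $W_\bmu^\kappa\subset I_\bmu^\kappa$. Then $S=\bigoplus_\bmu W^\kappa_\bmu$. The inclusion $\bigoplus_{\bmu\unlhd\bl}W_\bmu^\kappa\subset I_\bl^\kappa$ is an equality, since by Proposition~\ref{layer} it is one in every quotient $S_{\le\Lambda}/S_{<\Lambda}$. Finally, put $W_\bmu=\bigoplus_\kappa x^\kappa W_\bmu^\kappa$.
\end{proof}

Lemma~\ref{descent} and Propositions~\ref{key} and~\ref{layer} also give the Hilbert series, which turns out to be independent of the field.

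\begin{corollary}
Let $\kappa$ be non-decreasing, and let $m_v(\Lambda)$ be the number of parts of $\Lambda$ equal to $v$. With $\deg y_i=1$, the Hilbert series of $I_\bl^\kappa$ is
\[\sum_{\Lambda\unlhd\gl\bl}\frac{q^{\sum_k(k-1)\Lambda_k}}{\prod_{v\ge1}\prod_{i=1}^{m_v(\Lambda)}(1-q^i)}\sum_{B\in\Omega}q^{\sum_kd_k^{\gamma(\bl,\Lambda)}(B)}.\]
\end{corollary}

\section{Applications}\label{sapp}

\subsection{Radicality}

\begin{theorem}\label{radical}
Suppose that the characteristic of $\K$ does not divide $r$. Then $I_\bl$ is radical if and only if $\lambda^j=\emptyset$ for all $j\ge2$. In particular, all $B_n$-Specht ideals are radical in characteristic different from $2$.
\end{theorem}

\begin{proof}
If a colour $j\ge2$ occurs, lowering it to $1$ in a Specht polynomial gives an element of $\sqrt{I_\bl}$ whose degree is too small for it to lie in $I_\bl$.

Now assume that no such colour occurs. The ideal $\sqrt{I_\bl}$ is stable under scaling the variables by $r$-th roots of unity, so it is $(\mathbb Z/r)^n$-graded. Let $x^\kappa f\in\sqrt{I_\bl}$ with $f\in S$. Then $y^\kappa f^r$ vanishes on $Z^0_\bl$. For $j\ge2$ we have $s_{rk+j}(\bl)=s_{r(k+1)}(\bl)$, so in \eqref{Z} we may replace $(k,j,X)$ by $(k+1,0,X\cup\{0\})$. Thus $Z_\bl^\kappa$ is the union of its subspaces with $j\le1$. Each of these lies in $Z^0_\bl$, and only coordinates with $\kappa_i=0$ vanish identically on it. So $f$ vanishes on $Z_\bl^\kappa$, and $x^\kappa f\in I_\bl$ by Theorem~\ref{main}(2).
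\end{proof}

The ideal $\langle x_1^2-x_2^2\rangle$ shows that characteristic $2$ must be excluded in type $B$. In contrast with Theorem~\ref{HW}, sums of $B_n$-Specht ideals need not be radical, as $\langle x_1x_2,\,x_1^2-x_2^2\rangle$ shows.

Let $r=2$. The $D_n$-Specht ideals of \cite{DG} are of two kinds: the sums $I_{(\lambda,\mu)}+I_{(\mu,\lambda)}$ with $\lambda\ne\mu$, and the ideals $I_\lambda^\pm$ generated by $\spe_{(T,T')}\pm\spe_{(T',T)}$ for the fillings $(T,T')$ of $(\lambda,\lambda)$.

\begin{theorem}
In characteristic different from $2$, all $D_n$-Specht ideals are radical.
\end{theorem}

\begin{proof}
For the first kind, we show that any sum $\sum I_\bl$ over bipartitions with a common glueing $\Lambda$ is radical. For $\bl=(\lambda,\mu)$ let $\bl^\sharp=((\lambda_1),(\mu_1+\lambda_2,\mu_2+\lambda_3,\dots))$. Then $\bmu\unlhd\bl^\sharp$ means $s_e(\bmu)\le s_e(\bl)$ for odd $e$, and $\bmu\unlhd(\Lambda,\emptyset)$ means the same for even $e$. By Theorem~\ref{main}(3), $\sum I_\bl=I_{(\Lambda,\emptyset)}\cap J$ with $J=\sum I_{\bl^\sharp}$. It suffices to show that $J$ is radical.

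Consider a point with $t$ zero coordinates whose nonzero squared coordinates have orbit type $\nu$. By \eqref{Z}, it lies in $V(J)$ exactly when $((t),\nu)$ is below none of the $\bl^\sharp$. This set is stable under replacing a coordinate by $0$, and under sign changes. So $\sqrt J$ is spanned by its elements of the form $x_Ux_{U'}g$, with $U'\subset U$ and $g\in\K[y_i:i\in U]$. For such an element, Theorem~\ref{HW} in the variables indexed by $U$ places $g$ in the sum of those $J_\nu$ for which $((n-|U|),\nu)$ is below some $\bl^\sharp$. Hence $x_Ug\in J$.

For the second kind, we first show that $I_\bmu\subset I_\lambda^\pm$ whenever $\bmu\unlhd(\lambda,\lambda)$ and $\gl\bmu\ne2\lambda$. Let $k$ be the first row in which $\gl\bmu$ and $2\lambda$ differ, and let $i$ be maximal with $\lambda_i=\lambda_k$. Then $s_{2i}(\bmu)<s_{2i}(\lambda,\lambda)$. Moving a box of $(\lambda,\lambda)$ from row $i$ of the second partition to row $i+1$ of the first lowers $s_{2i}$ by one and changes no other $s_e$. So we may assume that $\bmu$ is obtained in this way.

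Apply \eqref{laplace} with $t=1$, with $X$ of height $i+1$ and colour $0$, and with $Y$ of height $i-1$ and colour $1$. It writes any Specht polynomial of shape $\bmu$ as $\sum_{u\in X}\epsilon_ux_u\spe_{(T_u,T_u')}$ with signs $\epsilon_u$. The sum $\sum\epsilon_ux_u\spe_{(T'_u,T_u)}$ is a multiple of $\sum\epsilon_u\Delta_{X\setminus u}\Delta_{Y\cup u}$. The latter is $\Delta_Y$ times the determinant with rows $1,y,\dots,y^{i-1},P$, which vanishes because $\deg P=i-1$. Thus $I_\bmu\subset I_\lambda^\pm$.

By Theorem~\ref{radical}, $\sqrt{I_\lambda^+}\subset I_{(\lambda,\lambda)}=I_\lambda^++I_\lambda^-$. So it suffices to show that every $f\in\sqrt{I_\lambda^+}\cap I_\lambda^-$ lies in $I_\lambda^+$. Take a point whose squared coordinates have distinct nonzero values $a_k$ with multiplicities $2\lambda_k$. At this point $\spe_{(T,T')}=\epsilon\spe_{(T',T)}$ for all fillings, where $\epsilon=x_{[n]}/\prod a_k^{\lambda_k}=\pm1$. So the point lies in $V(I_\lambda^+)\cup V(I_\lambda^-)$, and $f$ vanishes there. Writing $f=\sum x^\kappa f_\kappa$, we get $f_\kappa\in I^\kappa_{(\lambda,\lambda)}\cap S_{<2\lambda}$. Now \eqref{lower} and the inclusions just proved give $f\in I_\lambda^+$. The same argument applies to $I_\lambda^-$.
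\end{proof}

\subsection{Gr\"obner bases}

\begin{proposition}\label{GB}
Let $r\ge2$, $n\ge4$ and $\bl=((n-3,1,1),(1),\emptyset,\dots,\emptyset)$. The Specht polynomials of the shapes $\bmu\unlhd\bl$ do not form a Gr\"obner basis of $I_\bl$ for any monomial order.
\end{proposition}

\begin{proof}
By symmetry assume $x_1<\dots<x_n$. The ideal contains
\[x_1x_2\big(\Delta_{\{1,3,4\}}-\Delta_{\{2,3,4\}}\big)=x_1x_2(y_2-y_1)(y_4-y_3)(y_3+y_4-y_1-y_2),\]
whose leading monomial is $x_1x_2^{r+1}x_4^{2r}$. Suppose that this is divisible by the leading monomial $m$ of some $\spe_T$ of shape $\bmu\unlhd\bl$. Since $\bmu\unlhd\bl$, the monomial $m$ has at least three positive exponents, and one of them is at least $2r$. So $x_1$ divides $m$, and $x_4$ has exponent $2r$.

In $m$, the entries of a column of colour $j$, in increasing order, have exponents $j,j+r,\dots$. The column containing $4$ therefore contains entries $i<i'<4$ with exponents $0$ and $r$. This forces $i'=2$ and $i=1$, although $x_1$ divides $m$.
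\end{proof}

\subsection{The Cohen--Macaulay property}

\begin{theorem}\label{CM}
Let $\K$ have characteristic $0$. Put $\lambda=\lambda^0$ and $\mu=\lambda^1+\dots+\lambda^{r-1}$. Then $R/I_\bl$ is Cohen--Macaulay if and only if at most one of $\lambda^1,\dots,\lambda^{r-1}$ is nonempty and $(\lambda,\mu)$ has one of the following forms:
\begin{enumerate}
\item $((a,1^b),\emptyset)$, $((a,b),\emptyset)$ or $((a,a,1),\emptyset)$;
\item $((a),(b))$ or $((a),(1^b))$, with $a\ge0$ and $b\ge1$;
\item $((a,1^b),(1))$, $((a,b),(1))$ or $((a,a),(1,1))$, with $a,b\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The ring $R/I_\bl$ is Cohen--Macaulay if and only if every nonzero $S/I_\bl^\kappa$ is Cohen--Macaulay of dimension $\dim Z^0_\bl$. If $\mu=\emptyset$, all $I_\bl^\kappa$ equal $J_\lambda$ and Theorem~\ref{Yan} applies. So let $\mu\ne\emptyset$, and put $a=\lambda_1$ and $\Lambda=\gl\bl$.

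\emph{Necessity.} Suppose first that $\Lambda=(n)$. If two positive colours occur, let $j$ be the smallest one and $\kappa=(j,\dots,j)$. Then $I_\bl^0$ and $I_\bl^\kappa$ are generated by all squarefree monomials of two different positive degrees, so their dimensions differ. Hence only one positive colour occurs, and we are in case (2).

Now suppose $\Lambda_2>0$. The ideal $I^0_\bl$ depends only on $(\lambda,\mu)$, so we describe $Z=Z_\bl^0$ using $r=2$ and $s_e=s_e(\lambda,\mu)$. Let $Z_e$ be the union of the subspaces with $2k+j=e$. It is empty unless $s_e<n$, and its codimension is at least $s_e+1-k$. Thus
\begin{gather*}
\operatorname{codim}Z_1=a+1,\qquad\operatorname{codim}Z_2\ge\Lambda_1,\qquad\operatorname{codim}Z_3\ge\Lambda_1+\lambda_2,\\
\operatorname{codim}Z_e\ge\Lambda_1+\Lambda_2-1\quad(e\ge4).
\end{gather*}
As $Z$ is equidimensional, it is the union of the $Z_e$ of codimension at most $a+1$. Since $(1,\dots,1)\in Z\setminus Z_1$, we get $\mu_1=1$. So only one positive colour occurs. If $\lambda_2=0$ we are in case (2). If $\lambda_2=\Lambda_2=1$, the shape is $((a,1^b),(1))$.

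Otherwise $a\ge1$ and $Z=Z_1\cup Z_2$, the set of points with $a+1$ zero coordinates or $a+2$ equal coordinates. If $n\ge2a+3$, take a point with $a+1$ zeros, $a+2$ ones and generic remaining coordinates. It lies on exactly two components, which meet in codimension $a+1\ge2$ in $Z$. This is impossible, because Cohen--Macaulay local rings are connected in codimension one \cite{Ha}.

If $n\le2a+1$, the point $(1^{a+1},0^{n-a-1})$ is not in $Z$. Hence $s_3=n$, and the shape is $((a,b),(1))$. If $n=2a+2$, the points $(1^{a+1},0^a,2)$ and $(1^{a+1},2^{a+1})$ are not in $Z$. Hence $s_3\ge2a+1$ and $s_4=n$, and the shape is $((a,a),(1,1))$.

\emph{Sufficiency.} If $j$ is the only positive colour, $I_\bl^\kappa$ depends on $\kappa$ only through the set $\{i:\kappa_i<j\}$. So we may assume $r=2$. The ideal $I_{((a),(b))}$ is the Stanley--Reisner ideal of a skeleton of a simplex, which is Cohen--Macaulay. The ideal $I_{((a),(1^b))}$ is generated by the maximal minors of the $b\times n$ matrix $(x_i^{2k-1})$. Its variety has the expected codimension $n-b+1$, so it is Cohen--Macaulay by \cite{EN}.

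In case (3) put $b=n-a-1$, so that $\Lambda$ is $(a+1,1^b)$ or $(a+1,b)$. Then $\bl$ is the greatest lower bound of $((a),(b+1))$ and $(\Lambda,\emptyset)$. For the first two shapes, $s(\bl)$ is the termwise minimum of the two sequences. For the third, use also that every bipartition satisfies $s_3\le s_1+s_2$. By Theorem~\ref{main}(3), $I_\bl=\mathfrak a\cap J_\Lambda R$, where $\mathfrak a$ is generated by the $x_U$ with $|U|=b+1$. We obtain an exact sequence
\[0\to Q\to R/I_\bl\to R/J_\Lambda R\to0,\qquad Q=(J_\Lambda R+\mathfrak a)/\mathfrak a.\]
Both rings have dimension $b$, and the second is Cohen--Macaulay by Theorem~\ref{Yan}. It remains to show $\operatorname{depth}Q\ge b$.

Let $F_m=\bigoplus_{|U|=m}R/\langle x_i:i\notin U\rangle$, with generators $1_U$. For any choice of nonzero $g_U\in x_U\K[x_i:i\in U]$, the assignment $1_U\mapsto g_U$ embeds the $R$-module $F_b$ in $R/\mathfrak a$.

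If $\Lambda=(a+1,1^b)$, take $g_U=y_U\Delta_U$. Expanding Vandermonde determinants along the row of ones identifies $Q$ with the image of the simplicial boundary map $F_{b+1}\to F_b$. The sequence $0\to Q\to F_b\to\dots\to F_0\to0$ is exact, since in each multidegree it is zero or a truncation of the augmented chain complex of a simplex. As $\operatorname{depth}F_m=m$, the depth lemma gives $\operatorname{depth}Q\ge b$.

If $\Lambda=(a+1,b)$, each $f_T$ is a signed sum of monomials $y_U$ with $|U|=b$. Comparing the choices $g_U=y_U$ and $g_U=x_U$ gives $Q\cong J/(J\cap\mathfrak a)$, where $J\subset R$ is the $\mathcal S_n$-Specht ideal of $\Lambda$ in the variables $x_i$. By Theorem~\ref{HW}, $J\cap\mathfrak a$ is the vanishing ideal of the points $x$ such that $(x_1,\dots,x_n,0)$ has $a+2$ equal coordinates. The product of this set with a line is isomorphic to the $\mathcal S_{n+1}$-Specht variety of $(a+1,b+1)$ if $b\le a$, and of $(a+1,a+1,1)$ if $b=a+1$. By Theorems~\ref{HW} and~\ref{Yan}, both $R/(J\cap\mathfrak a)$ and $R/J$ are Cohen--Macaulay of dimension $b$. Hence $\operatorname{depth}Q\ge b$.
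\end{proof}

\section{Conclusion and open questions}\label{send}

The inclusions, intersections and Hilbert series of the $G(r,1,n)$-Specht ideals are given by the same combinatorics over every field. Three questions remain. First, by Proposition~\ref{GB} a Gr\"obner basis of $I_\bl$ may need elements other than Specht polynomials, and we do not know an explicit one in general. Second, Theorem~\ref{CM} is limited to characteristic $0$, like the result for $\mathcal S_n$ on which it rests. Finally, it is natural to ask for a version of Theorem~\ref{main} for the groups $G(r,p,n)$, where representations may split on restriction.

\end{document}
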